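# Small-radius limit of the most probable tube with state-dependent diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For state-dependent diffusivity, the spacetime tube of radius $R$ that a trajectory is most likely to follow changes qualitatively with $R$. This most probable tube has so far been computed from a truncated exit-rate series, derived for a fixed smooth tube center. We solve the exact optimization over all continuous centers as $R\to0$, in any dimension, for anisotropic noise and non-conservative forces. Under nondegeneracy assumptions we obtain the maximal sojourn probability including its prefactor. The optimal tube runs at speed of order $1/R$ along a geodesic to a minimum of the free-diffusion exit rate, rests there, and leaves along a second geodesic. The action therefore acquires a term of order $1/R$, absent from the series. We also prove that minimizing the truncated series misses the optimal probability by a finite factor, which originates in a layer at the final time.

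---

A single trajectory of a diffusion has probability zero, so pathways are compared through the probability of staying within a distance $R$ of a reference path [1–3]. This sojourn probability can be measured [4], and the path that maximizes it defines the most probable tube (MPT). For a colloid in a corrugated channel, Thorneywork *et al.* [5] found that the MPT changes qualitatively with $R$: narrow tubes linger where the diffusivity is smallest, even on top of a barrier. They explained this with a small-radius series for the exit rate, derived for $N$-dimensional Itô processes in Ref. [6], and concluded that the limiting MPT minimizes the mean diffusivity.

However, that criterion selects neither a route nor a speed, and no continuous path between generic endpoints attains the minimum. Moreover, the series is derived for a fixed smooth center, whereas the center that minimizes it has a speed that diverges as $R\to0$. The series also cannot be uniform in the center: a fast oscillation of vanishing amplitude leaves the probability intact but can make the truncated action arbitrarily large. The rigorous Onsager–Machlup theorems, classical [1,2,7] and recent [8,9], also concern a fixed center, and they use tubes adapted to the noise, in which this competition does not arise. The tube estimates of Ref. [10] leave the constants in the exponent undetermined.

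In this paper we determine the supremum of the sojourn probability over all continuous centers up to a factor $1+o(1)$, together with the limiting shape of the MPT. To our knowledge neither was known, even in one dimension. Our main tool is an exponentially weighted energy estimate of the kind introduced by Agmon [11] and Davies [12]. For a moving absorbing ball this estimate contains no derivative of the center, so it bounds all tubes at once. The matching construction uses the comoving eigenfunction expansion of Refs. [3,6], which we control at speeds of order $1/R$. Proofs are given in the Supplemental Material (SM).

*Sojourn probability, optimal action, and assumptions.* We consider the Itô equation in $\mathbb R^N$

$$dX_t=a(X_t)\,dt+\sqrt{2D(X_t)}\,dW_t,\qquad X_0=x_0. \tag{1}$$

The drift $a$ and the symmetric matrix $D$ are smooth and bounded with all derivatives, and $D$ is uniformly positive definite. We write $b_i=a_i-\partial_jD_{ij}$ and $|v|_D^2=v\cdot D^{-1}v$. For a continuous center $\varphi$ with $\varphi(0)=x_0$ and $\varphi(t_f)=x_f$, let

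$$P_R^\varphi=\mathrm{Prob}\big(|X_t-\varphi(t)|<R\text{ for all }t\le t_f\big),\qquad S_R[\varphi]=-\ln P_R^\varphi,\qquad S_R^*=\inf_\varphi S_R[\varphi]. \tag{2}$$

The infimum need not be attained. We call a family $\varphi_R$ near-optimal if $S_R[\varphi_R]-S_R^*$ stays bounded as $R\to0$.

Let $B$ be the unit ball. Let $\Lambda_R(x)$ be the lowest Dirichlet eigenvalue of $A=-\nabla_y\cdot D(x+Ry)\nabla_y$ on $B$. Its positive eigenfunction $\chi_{x,R}$ is normalized in $L^2(B)$ and extended by zero, and we set $\chi_x=\chi_{x,0}$. Then $\Lambda_R=\lambda+R^2\lambda_2+O(R^4)$, where $\lambda/R^2$ is the free-diffusion exit rate. The truncated Lagrangian is

$$\mathcal L=\frac{\lambda(\varphi)}{R^2}+\lambda_2(\varphi)+\frac14|\dot\varphi-b|_D^2+\frac12\nabla\cdot b. \tag{3}$$

For $N=1$ this is the exit rate of Ref. [5] (SM S1). For a resting tube, its order-$R^0$ part is $\alpha_0=\lambda_2+\frac14|b|_D^2+\frac12\nabla\cdot b$.

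Let $\lambda_*=\inf\lambda$, $U=\lambda-\lambda_*$, and $Z=\{U=0\}$. We call the points of $Z$ wells; they are minima of $\lambda$, not of a potential. We define the distance

$$d(x,x')=\inf_{\gamma:\,x\to x'}\int\sqrt{U(\gamma)}\,|d\gamma|_D,\qquad d_*=\min_{z\in Z}\,[d(x_0,z)+d(z,x_f)], \tag{4}$$

and let $Z_*$ be the set of minimizing wells. We make two assumptions.

**(H1)** $Z$ is nonempty, its points are uniformly separated, and $U\ge c\min\{1,\operatorname{dist}(\cdot,Z)^2\}$ for some $c>0$.

**(H2)** $x_0,x_f\notin Z$. For each $z\in Z_*$, the function $d(\cdot,z)$ is differentiable at $x_0$ and $x_f$, and no shortest curve from these points to $z$ meets another well.

If there is only one well, (H2) holds for almost all endpoints by Rademacher's theorem.

*Theoretical results.* Fix $z\in Z_*$. There are unique shortest curves $\xi_0(\sigma)$ and $\xi_f(\sigma)$, $\sigma\ge0$, from $x_0$ and $x_f$ to $z$, parametrized by $|\xi'|_D^2=4U(\xi)$. We set

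$$p_0=-\nabla d(x_0,z),\qquad p_f=\nabla d(x_f,z),\qquad \Theta_z=-\frac12\int D^{-1}b\cdot dx,$$

where gradients act on the first argument and the integral follows the route $x_0\to z\to x_f$. Let $Y$ be Brownian motion with constant diffusivity $D(x_f)$, and define

$$K_z=\sup_{\sigma,h}\;e^{\lambda_*\sigma}\int dy\;\chi_{x_f}(y-h(0))\,e^{-p_f\cdot y}\;\mathrm{Prob}_y\big(|Y_s-h(s)|<1\text{ for all }s\le\sigma\big). \tag{5}$$

The supremum is over $\sigma>0$ and continuous $h$ with $h(\sigma)=0$. The number $K_z$ depends only on $D(x_f)$ and $p_f$, because $\lambda_*=\lambda(x_f)-p_f\cdot D(x_f)p_f$.

Our main result is that, under (H1) and (H2), as $R\to0$ at fixed $t_f$,

$$\boxed{S_R^*=\frac{\lambda_*t_f}{R^2}+\frac{d_*}{R}+\min_{z\in Z_*}\Gamma_z+o(1),\qquad \Gamma_z=\alpha_0(z)\,t_f+\Theta_z-\ln\big[\chi_{x_0}(0)K_z\big].} \tag{6}$$

Furthermore, every near-optimal family satisfies, for some $z\in Z_*$ that may depend on $R$,

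$$\sup_{0\le t\le t_f}\Big|\varphi_R(t)-\Big[\xi_0\Big(\frac tR\Big)+\xi_f\Big(\frac{t_f-t}R\Big)-z\Big]\Big|\to0. \tag{7}$$

If $S_R[\varphi_R]-S_R^*\to0$, then for small $R$ this well minimizes $\Gamma_z$.

The three orders in Eq. (6) act in sequence. The first restricts the resting position to $Z$. The second fixes the route and the speed, independently of the forces. The third is where the forces enter, and it decides between equally distant wells.

The metric in Eq. (4) is the Agmon metric, familiar from tunneling [11,13]. For isotropic $D$ with minimum $D_*$, its geodesics are light rays with refractive index proportional to $\sqrt{1-D_*/D}$, and they bend toward low diffusivity. The optimal paths of short-time large deviations [14], with index $D^{-1/2}$, bend the opposite way.

*Comparison with the truncated action.* The first two terms of Eq. (6) can be guessed by applying Maupertuis' principle to Eq. (3). The constant cannot. A center that arrives at $x_f$ with uniform velocity $2Dp_f/R$ gives, in Eq. (5), the value $K_z^0=\int\chi_{x_f}e^{-p_f\cdot y}dy$. We show that

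$$K_z^0<\sup_k\int_B\chi_{x_f}(y-k)\,e^{-p_f\cdot y}\,dy\le K_z\le\Big(\int_Be^{-2p_f\cdot y}dy\Big)^{1/2}. \tag{8}$$

As a consequence, every family of smooth centers with $R|\dot\varphi|+R^2|\ddot\varphi|$ bounded obeys

$$\limsup_{R\to0}\frac{P_R^{\varphi}}{e^{-S_R^*}}\le\max_{z\in Z_*}\frac{K_z^0}{K_z}<1. \tag{9}$$

The minimizers of $\int\mathcal L\,dt$ form such a family. Hence they are not asymptotically optimal.

The reason is that the survivors in a fast tube accumulate toward its trailing wall. The tube gains by lagging a distance of order $R$ and catching up during a final time of order $R^2$. No corresponding gain is available at the start.

*One-dimensional channel.* Suppose that exactly one well $z$ lies between $x_0<x_f$, as in the geometry of Ref. [5], and let $D_*=D(z)$. Write $b=-DV'$, with $V$ the potential in units of $k_BT$. Equation (6) becomes

$$S_R^*=\frac{\pi^2D_*t_f}{4R^2}+\frac{\pi}{2R}\int_{x_0}^{x_f}\!\sqrt{1-\frac{D_*}{D}}\,dx+t_f\Big[\frac{a^2}{4D}+\frac{a'}2+\frac{\pi^2-6}{24}D''\Big]_z+\frac{V(x_f)-V(x_0)}2-\ln K_z+o(1). \tag{10}$$

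The limiting profile in Eq. (7) moves with speed $\pi\sqrt{D(D-D_*)}/R$. Here $p_f=\frac\pi2\sqrt{1-D_*/D(x_f)}$ and $K_z^0=\pi\cosh p_f/(p_f^2+\pi^2/4)$.

For example, if $D(x_f)=2D_*$, then $K^0_z\approx1.43$, while the elementary integrals in Eq. (8), with $k=-1/2$, give $1.79<K_z<2.03$. The best tube is then asymptotically at least $25\%$ more probable than the minimizer of the truncated action.

*Radius-dependence of the resting position.* Under detailed balance, $b=-D\nabla V$, the same estimate gives a result at every radius, without (H1) or (H2). Let $\mu_R(x)$ be the exact steady-state exit rate from the static ball of radius $R$ around $x$, and suppose that it attains its infimum $\mu_R^*$. Then, for all centers and all $t_f\ge2$,

$$\int_0^{t_f}\big[\mu_R(\varphi(t))-\mu_R^*\big]\,dt\le S_R[\varphi]-S_R^*+C_R,\qquad |S_R^*-\mu_R^*t_f|\le C_R, \tag{11}$$

with $C_R$ independent of $\varphi$ and $t_f$. A long MPT thus spends all but a bounded time where $\mu_R$ is nearly minimal. For long durations, a change of resting position like the one observed in Ref. [5] occurs where the global minimizer of $\mu_R$ switches.

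*Conclusions.* Ratios of sojourn probabilities are singular as $R\to0$ [5], but the MPT has a definite limit once the transit is viewed on the time scale $R$. That limit is a pair of geodesics joined at a minimum of the free-diffusion exit rate. The truncated action finds the right route but misses the optimal probability by a finite factor.

We have characterized and bounded $K_z$, but have not evaluated it in closed form. Degenerate minima of $\lambda$, routes through several wells, and endpoints with several shortest routes to the same well lie outside Eq. (6).

---

## Supplemental Material

Throughout, $C$ and $c$ are positive constants that do not depend on $R$ or on the center. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(B)$.

### S1. Preliminaries

We use three published results.

- *Gaussian bound* [15]. For $t\le1$, the transition density of Eq. (1) is at most $Ct^{-N/2}e^{-|x-x'|^2/(Ct)}$.
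- *Anderson's inequality* [16]. For a centered Gaussian measure on $C[0,\sigma]$, no translate of a symmetric convex Borel set has larger measure than the set itself.
- *Log-concavity* [17]. The Dirichlet ground state of the Laplacian on a bounded convex domain is log-concave. By a linear change of variables, so is $\chi_x$. Since $\chi_x$ is also even, $\chi_x(\nu y)\le\chi_x(y)$ for $\nu\ge1$.

By perturbation theory for a simple eigenvalue, $\Lambda_R(x)$ and $\chi_{x,R}\in C^2(\bar B)$ are smooth in $(x,R)$ for small $|R|$, with bounds uniform in $x$. The spectral gap of $A$ is at least some $g>0$. The reflection $y\to-y$ shows that $\Lambda_R$ is even in $R$ and that

$$\int y\,\chi_{x,R}^2\,dy=O(R). \tag{S1}$$

For $N=1$, the Liouville substitution $d\zeta=dx/\sqrt D$ turns $-\partial_xD\partial_x$ into $-\partial_\zeta^2+D''/4-D'^2/(16D)$. Expanding the length of the $\zeta$-interval gives $\lambda=\pi^2D/4$ and

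$$\lambda_2=\frac{\pi^2+6}{24}D''-\frac{\pi^2+1}{16}\frac{D'^2}{D}.$$

With $b=a-D'$, Eq. (3) is then the exit rate of Ref. [5].

The tube event is open in the uniform norm. By Fatou's lemma, $P_R^\varphi\le\liminf P_R^{\varphi_j}$ whenever $\varphi_j\to\varphi$ uniformly. It therefore suffices to prove upper bounds on $P_R^\varphi$, and Eq. (7), for smooth centers, provided no constant depends on their derivatives.

For a smooth center, the density $n$ of surviving trajectories solves $\partial_tn=\nabla\cdot(D\nabla n-bn)$ and vanishes on the tube wall. We put $\rho(t,y)=R^Nn(t,\varphi(t)+Ry)$, so that $P_R^\varphi=\int_B\rho(t_f,y)\,dy$.

### S2. Weighted energy estimate

Let $H(x,q)=q\cdot Dq+b\cdot q$. Let $f$ be Lipschitz, and let $Q$ be smooth and bounded with

$$H(x,\nabla f)-\tfrac12\nabla\cdot b\le Q(x)/R^2\quad\text{a.e.},\qquad m=\sup|\nabla Q|+\sup|\nabla^2Q|<\infty.$$

Put $u(t,y)=e^{f(\varphi(t)+Ry)}\rho(t,y)$. Decompose $u=\beta\chi+u_\perp$, with $\chi=\chi_{\varphi(t),R}$ and $u_\perp\perp\chi$, and let $\kappa=\|u_\perp\|/\|u\|$. We claim that, also for signed solutions $n$,

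$$\frac{d}{dt}\ln\|u\|\le-\frac{\Lambda_R(\varphi)-Q(\varphi)+g\kappa^2/2}{R^2}+C(m+m^2). \tag{S2}$$

To prove this, let $w=e^fn$. The motion of the wall does not contribute to $\frac d{dt}\int w^2dx$, because $w$ vanishes there. Integration by parts gives

$$\frac12\frac d{dt}\int w^2\,dx=-\int\nabla w\cdot D\nabla w\,dx+\int\big[H(x,\nabla f)-\tfrac12\nabla\cdot b\big]w^2\,dx. \tag{S3}$$

In the variable $y$, this implies $\frac{R^2}2\frac d{dt}\|u\|^2\le-\langle u,Au\rangle+\int Q(\varphi+Ry)u^2dy$. The gap gives $\langle u,Au\rangle\ge(\Lambda_R+g\kappa^2)\|u\|^2$.

By Eq. (S1), $|\int yu^2dy|\le C(R+\kappa)\|u\|^2$. Taylor expansion then bounds the $Q$-integral by $[Q(\varphi)+CmR(R+\kappa)]\|u\|^2$. Finally $CmR\kappa\le g\kappa^2/2+C'm^2R^2$, which proves Eq. (S2).

Now suppose that $f$ has Lipschitz constant at most $C/R$, and that $|Q|$ and $m$ are at most $C$. The Gaussian bound and the Cauchy–Schwarz inequality give

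$$\|u(R^2)\|\le Ce^{f(x_0)},\qquad P_R^\varphi\le Ce^{-f(x_f)}\|u(t_f)\|. \tag{S4}$$

Define the excess action $\Sigma(t)=-\ln\|\rho(t)\|-\lambda_*t/R^2$ for $t\ge R^2$, and $\Sigma(0)=0$. We have $\ln\|u\|=f(\varphi)+\ln\|\rho\|+O(1)$. Hence, for $t<t'$ in $\{0\}\cup[R^2,t_f]$,

$$\Sigma(t')-\Sigma(t)\ge f(\varphi(t'))-f(\varphi(t))+R^{-2}\int_t^{t'}(U-Q)(\varphi)\,dt''-C. \tag{S5}$$

Also $\Sigma(t_f)\le S_R[\varphi]-\lambda_*t_f/R^2+C$.

### S3. Geodesics and weights

*Shortest curves.* By (H1), $d$ is a length metric with compact closed balls. Shortest curves therefore exist, and $Z_*$ is finite. Fix $z\in Z_*$ and let

$$\Omega=\bigcup_{\bar x\in\{x_0,x_f\}}\{x:\ d(\bar x,x)+d(x,z)\le d(\bar x,z)+\varepsilon_0\}.$$

By (H2) we can choose $\varepsilon_0>0$ so that the compact set $\Omega$ contains no other well. On $\Omega$, both $U$ and $d(\cdot,z)$ lie between $c|x-z|^2$ and $C|x-z|^2$.

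Before reaching $z$, a shortest curve from $\bar x$ is a geodesic of the metric $UD^{-1}$. Parametrized by $|\xi'|_D^2=4U$, it solves the Euler–Lagrange equation of $\frac14|\xi'|_D^2+U$, by Maupertuis' principle. It satisfies

$$\frac d{d\sigma}d(\xi,z)=-2U(\xi). \tag{S6}$$

Thus $\xi-z$, $\xi'$ and $\xi''$ decay exponentially, and $z$ is reached only as $\sigma\to\infty$.

Wherever $d(\cdot,z)$ is differentiable, $\nabla d\cdot D\nabla d\le U$. At $\bar x$, Eq. (S6) forces equality in the Cauchy–Schwarz inequality, so $\xi'(0)=-2D\nabla d$ and $\nabla d\cdot D\nabla d=U$. This proves that the curves are unique, with $\xi_0'(0)=2Dp_0$ and $\xi_f'(0)=-2Dp_f$.

*Weights.* To include the drift, define

$$\ell(x,x')=\inf_{\gamma:\,x\to x'}\int\Big[\sqrt{U/R^2+\omega^2}\;|d\gamma|_D-\tfrac12D^{-1}b\cdot d\gamma\Big],$$

with a constant $\omega>\sup|b|_D/\varepsilon$ and $0<\varepsilon<1/2$. The integrand is at least $(1-\varepsilon)$ times its first term. So minimizers exist and $R\ell\ge(1-\varepsilon)d$.

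Both $f=\ell(x',\cdot)$ and $f=-\ell(\cdot,x')$ have Lipschitz constant at most $C/R$. By the triangle inequality they obey, almost everywhere,

$$(\nabla f+\tfrac12D^{-1}b)\cdot v\le\sqrt{U/R^2+\omega^2}\,|v|_D\quad\text{for all }v.$$

Therefore $H(x,\nabla f)\le U/R^2+\omega^2$, and we may take $Q=U+CR^2$. With $f=\ell(\varphi(t),\cdot)$, Eq. (S5) gives

$$\Sigma(t')-\Sigma(t)\ge\ell(\varphi(t),\varphi(t'))-C,\qquad \Sigma(t')-\Sigma(t)\ge\frac{1-\varepsilon}{R}\,d(\varphi(t),\varphi(t'))-C_\varepsilon. \tag{S7}$$

The second bound holds for every $\varepsilon>0$. In the definition of $\ell$ we now fix one sufficiently small $\varepsilon$.

*Asymptotics of the weights.* Write $\Theta[\gamma]=-\frac12\int_\gamma D^{-1}b\cdot dx$. Let $\Theta_0$ and $\Theta_f$ be its values on the two legs of the route, so that $\Theta_z=\Theta_0+\Theta_f$. We claim that, uniformly for bounded $y$,

$$\begin{aligned}\ell(x_0+Ry,z)&=d(x_0,z)/R-p_0\cdot y+\Theta_0+o(1),\\ \ell(z,x_f+Ry)&=d(z,x_f)/R+p_f\cdot y+\Theta_f+o(1).\end{aligned} \tag{S8}$$

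Let $x=x_0+Ry$. Let $\gamma$ and $\gamma^0$ minimize $\ell(x,z)$ and $d(x,z)$. Using $\xi_0$ as a trial curve gives $R\ell(x,z)\le d(x_0,z)+O(R)$. Since $\varepsilon$ is small, both minimizers lie in $\Omega$.

After $\gamma$ first comes within Euclidean distance $r$ of $z$, its remaining cost is at most $Cr(r/R+1)$, by comparison with a straight segment. Until it comes within $r/2$, it pays at least $c(r/R+1)$ per unit length. That piece thus has length at most $Cr$. Summing over $r,r/2,\dots$, the whole remaining length is at most $Cr$. The same argument applies to $\gamma^0$. In particular, both curves have bounded length.

Next,

$$0\le\sqrt{U/R^2+\omega^2}-\sqrt U/R\le\min\{\omega,\ \omega^2R/\sqrt U\}.$$

Splitting $\gamma^0$ where it first reaches $r=\sqrt R$, this difference integrates to $O(\sqrt R)$. Hence

$$\frac{d(x,z)}R+\Theta[\gamma]\le\frac1R\int_\gamma\sqrt U\,|dx|_D+\Theta[\gamma]\le\ell(x,z)\le\frac{d(x,z)}R+\Theta[\gamma^0]+O(\sqrt R).$$

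In particular, the $d$-length of $\gamma$ tends to $d(x_0,z)$.

Parametrize both curves on $[0,1]$ at constant Euclidean speed. Along subsequences they converge uniformly, with weak-* convergent derivatives. Any limit is a shortest curve from $x_0$ to $z$, hence a reparametrization of $\xi_0$. So $\Theta[\gamma]$ and $\Theta[\gamma^0]$ tend to $\Theta_0$.

Differentiability of $d$ at $x_0$ now gives the first line of Eq. (S8). The second follows in the same way on reversing the curves.

### S4. Initial and final layers

For $\bar x\in\{x_0,x_f\}$, let $\tilde X_s=(X_{R^2s}-\bar x)/R$, started at a bounded $y$, and let $Y_s=y+\sqrt{2D(\bar x)}\,\tilde W_s$ be driven by the same rescaled noise. Doob's inequality gives

$$E\sup_{s\le\tau}|\tilde X_s-Y_s|^2\le C_\tau R^2.$$

Fix $\nu>1$. Outside an event of probability $o(1)$ that does not depend on $h$, if $\tilde X$ stays in the unit tube around $h$, then $Y$ stays in the tube of radius $\nu$.

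Let $f_1=-\ell(\cdot,z)$ and $f_3=\ell(z,\cdot)$, with weighted densities $u_1$ and $u_3$. The next two bounds hold for fixed $\tau$, uniformly in the center and in $\sigma\in[1,\tau]$.

*Initial layer.* We claim that

$$\langle u_1(\sigma R^2),\chi\rangle\le e^{f_1(x_0)-\lambda_*\sigma}\,[\chi_{x_0}(0)+o(1)]. \tag{S9}$$

Put $h(s)=(\varphi(R^2s)-x_0)/R$. The left side is the expectation of $e^{f_1(X)}\chi(\tilde X_\sigma-h(\sigma))$ on the survival event.

Since $f_1(X)-f_1(x_0)\le C|\tilde X_\sigma|$, the Gaussian bound makes large $|\tilde X_\sigma|$ uniformly negligible. On the remaining event $h(\sigma)$ is bounded, so $\chi\to\chi_{x_0}$ uniformly and Eq. (S8) applies. After division by $e^{f_1(x_0)}$, the left side is therefore at most

$$E\Big[e^{p_0\cdot Y_\sigma}\chi_{x_0}\Big(\frac{Y_\sigma-h(\sigma)}\nu\Big);\ \sup_{s\le\sigma}|Y-h|<\nu\Big]+o(1).$$

The Cameron–Martin formula replaces $e^{p_0\cdot Y_\sigma}$ by $e^{\sigma U(x_0)}$, and $h(s)$ by $h(s)-2Dp_0s$. The remaining integrand is a translate of a functional with symmetric convex superlevel sets. By Anderson's inequality, its expectation is at most the value at zero shift, which is $\chi_{x_0}(0)e^{-\lambda(x_0)\sigma/\nu^2}$. Letting $\nu\downarrow1$ proves Eq. (S9).

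*Final layer.* We claim that, if $u_3=\chi$ at time $t_f-\sigma R^2$, the mass surviving at $t_f$ is at most

$$e^{-f_3(x_f)-\lambda_*\sigma}\,[K_z+o(1)]. \tag{S10}$$

Put $h(s)=(\varphi(t_f-\sigma R^2+R^2s)-x_f)/R$, so that $h(\sigma)=0$. A survivor starting from $x_f+Ry$ must end within $R$ of $x_f$. This has probability at most $Ce^{-|y|^2/(C\tau)}$, so large $y$ are uniformly negligible.

By Eq. (S8) and the coupling, the mass multiplied by $e^{f_3(x_f)}$ is at most

$$\int\chi_{x_f}(y-h(0))\,e^{-p_f\cdot y}\,\mathrm{Prob}_y\big(\sup_{s\le\sigma}|Y-h|<\nu\big)\,dy+o(1).$$

Rescale space by $\nu$ and time by $\nu^2$, and use $\chi_{x_f}(\nu\,\cdot)\le\chi_{x_f}$. Replacing $e^{-\nu p_f\cdot y}$ by $e^{-p_f\cdot y}$ costs at most $C_\tau(\nu-1)$, by the same Gaussian tail. The integral is thus at most $\nu^NK_ze^{-\lambda_*\sigma/\nu^2}+C_\tau(\nu-1)$. Letting $\nu\downarrow1$ proves Eq. (S10).

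*Proof of Eq. (8).* Apply Eq. (S3) to $Y$, with $f=p_f\cdot y$. The weighted norm starts at $1$ and decays at least as fast as $e^{-\lambda_*s}$. The Cauchy–Schwarz inequality then gives the upper bound.

For the middle inequality, let $h$ run linearly from $k$ to $0$ and send $\sigma\to0$. By convexity, every starting point in $B\cap(B+k)$ survives with probability tending to one.

The integral over $B$ in Eq. (8) equals $K_z^0$ at $k=0$. Integration by parts shows that its gradient there is $-p_fK_z^0$. This is nonzero because $x_f\notin Z$, which gives the strict inequality.

Finally, for $h(s)=2Dp_f(s-\sigma)$, the surviving density is exactly $e^{-\lambda_*s-p_f\cdot y}\chi_{x_f}(y-h(s))$. This center therefore gives the value $K_z^0$.

### S5. Construction of an optimal tube

*Fast centers.* Let $\varphi$ be smooth on $[0,t']$, with $t_f/2\le t'\le t_f$, and put $\eta=R(1+|\dot\varphi|)+R^2|\ddot\varphi|$. Suppose that

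$$\eta\le C,\qquad \int_0^{t'}\eta\,dt\to0,\qquad R\dot\varphi(0)\to2D(x_0)p_0.$$

Define $q(t)=\frac12D^{-1}(\dot\varphi-b)$ along $\varphi$. Let $\mathcal A(t)$ be the integral over $[0,t]$ of Eq. (3), with $\Lambda_R$ in place of $\lambda+R^2\lambda_2$. We claim that, in $L^2(B)$,

$$\rho(t',y)=e^{-\mathcal A(t')-Rq(t')\cdot y}\,\big[\chi_{x_0}(0)\,\chi_{\varphi(t')}(y)+o(1)\big]. \tag{S11}$$

Put $u=e^{\mathcal A+Rq\cdot y}\rho$ and $s=t/R^2$. With $x=\varphi+Ry$, the Fokker–Planck equation becomes

$$\partial_su=-(A-\Lambda_R)u+\mathcal Eu,\qquad \mathcal E=-v\cdot\nabla_y-\tfrac12\nabla_y\cdot v+F,$$

where

$$\begin{aligned}v&=R\,[\,b(x)+2D(x)q-\dot\varphi\,],\\ F&=R^2\big[\dot{\mathcal A}+R\dot q\cdot y-q\cdot\dot\varphi+H(x,q)-\tfrac12\nabla\cdot b(x)\big]-\Lambda_R.\end{aligned}$$

By the choice of $q$ and $\mathcal A$, both $v$ and $F$ vanish at $y=0$. Taylor expansion gives $|v|+|\nabla_yv|\le CR\eta$, and $F=F_1\cdot y+O(R^2\eta)$ with $|F_1|\le CR\eta$. The $v$-part of $\mathcal E$ is antisymmetric. Together with Eq. (S1), this gives

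$$|\langle\chi,\mathcal E\chi\rangle|\le CR^2\eta,\qquad \|\mathcal E\chi\|+\|\mathcal E^\dagger\chi\|+\|\partial_s\chi\|\le CR\eta,\qquad \langle u_\perp,\mathcal Eu_\perp\rangle\le CR\eta\|u_\perp\|^2.$$

Since $\partial_s\chi\perp\chi$, the decomposition $u=\beta\chi+u_\perp$ obeys, for small $R$,

$$|\partial_s\beta|\le CR\eta\,(\|u_\perp\|+R|\beta|),\qquad \partial_s\|u_\perp\|\le-\tfrac g2\|u_\perp\|+CR\eta|\beta|.$$

At $s=1$, the Gaussian bound gives $\|u\|\le C$. On $0\le s\le1$ the rescaled center converges uniformly to $2Dp_0s$, and $\sup|Y_s-2Dp_0s|$ has no atom. The coupling of S4 and the Cameron–Martin formula therefore give

$$\beta(1)\to e^{\lambda(x_0)}E\big[\chi_{x_0}(Y_1);\ \sup_{s\le1}|Y_s|<1\big]=\chi_{x_0}(0)>0.$$

The ratio $k=\|u_\perp\|/\beta$ satisfies $\partial_sk\le-gk/2+CR(1+k^2)$. Hence $k\le C(e^{-gs/4}+R)$, and $\beta$ stays positive. The total change of $\ln\beta$ after $s=1$ is at most $CR+C\int\eta\,dt$, which tends to zero. This proves Eq. (S11).

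*Trial center.* Fix $z\in Z_*$ and a pair $(\sigma,h)$ admissible in Eq. (5), and put $t'=t_f-\sigma R^2$. Let $\zeta$ be smooth, with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. On $[0,t']$ take

$$\varphi(t)=\xi_0\Big(\frac tR\Big)+\xi_f\Big(\frac{t'-t}R\Big)-z+R\,h(0)\,\zeta\Big(\frac{t'-t}R\Big).$$

We add an affine term of size $O(e^{-c/R})$ so that $\varphi(0)=x_0$ and $\varphi(t')=x_f+Rh(0)$. After $t'$, the center follows $x_f+Rh((t-t')/R^2)$.

On $[0,t']$ we have $\eta\le C$, $\int\eta\,dt=O(R)$, and $Rq(t')\to p_f$. Moreover,

$$\mathcal A(t')=\frac{\lambda_*t'}{R^2}+\int_0^{t'}\Big[\frac U{R^2}+\frac14|\dot\varphi|_D^2\Big]dt+\Theta[\varphi]+\int_0^{t'}\alpha_0(\varphi)\,dt+O(R^2).$$

The last two explicit terms tend to $\Theta_z$ and $\alpha_0(z)t_f$. Without the $\zeta$-term, the first integral equals $d_*/R$ up to exponentially small errors. Because $\xi_f$ is an extremal, the $\zeta$-term changes that integral only by the boundary variation $p_f\cdot h(0)+O(R)$.

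By Eq. (S11), the rescaled density at time $t'$ and position $x_f+Ry$ is therefore

$$e^{-\lambda_*t_f/R^2-d_*/R-\alpha_0(z)t_f-\Theta_z}\;\chi_{x_0}(0)\;e^{\lambda_*\sigma-p_f\cdot y}\,\big[\chi_{x_f}(y-h(0))+o(1)\big].$$

The tube event is open. So the lower limit of the survival probability in the remaining layer is at least that of $Y$. Taking the supremum over $(\sigma,h)$ and $z$ proves "$\le$" in Eq. (6).

### S6. Bound on all tubes

By S5 it suffices to consider families with $S_R[\varphi]\le\lambda_*t_f/R^2+d_*/R+C$. For these, $\Sigma(t_f)\le d_*/R+C$.

*Step 1: confinement.* Equation (S5) with $f=0$ gives $\int_0^{t_f}U(\varphi)\,dt\le CR$. So at some time $t_*\ge R^2$ the center is within $o(1)$ of a well $z$.

Adding the second bound in Eq. (S7) over $[0,t_*]$ and $[t_*,t_f]$ shows that $z\in Z_*$ for small $R$. We pass to a subsequence on which $z$ is fixed. Inserting a further time $t$ gives, uniformly,

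$$\begin{aligned}d(x_0,\varphi(t))+d(\varphi(t),z)&\le d(x_0,z)+o(1)&&(R^2\le t\le t_*),\\ d(z,\varphi(t))+d(\varphi(t),x_f)&\le d(z,x_f)+o(1)&&(t\ge t_*).\end{aligned} \tag{S12}$$

In particular, $\varphi(t)\in\Omega$ for $t\ge R^2$.

*Step 2: junction times.* Let $\delta=R^{1/4}$. By Step 1 there are times $t_1\in[\delta/2,\delta]$ and $t_2\in[t_f-\delta,t_f-\delta/2]$ with $|\varphi(t_i)-z|^2\le CR/\delta$. Straight segments give

$$\ell(x,z)+\ell(z,x)\le C\big(|x-z|^2/R+|x-z|\big).$$

Equations (S7) and (S8) then yield

$$\Sigma(t_1)\ge d(x_0,z)/R-C/\delta,\qquad \Sigma(t_f)-\Sigma(t_2)\ge d(z,x_f)/R-C/\delta.$$

Thus $\Sigma(t_2)-\Sigma(t_1)\le C/\delta$. Equation (S5) with $f=0$ improves the earlier bound to $\int_\delta^{t_f-\delta}U\,dt\le CR^2/\delta$.

We can therefore choose new times $t_1\in[\delta,2\delta]$ and $t_2\in[t_f-2\delta,t_f-\delta]$ with $|\varphi(t_i)-z|^2\le CR^{3/2}$. On the tube cross-sections at these times, $f_1$ and $f_3$ are $O(\sqrt R)$.

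*Step 3: three weights.* We use $f_1$ before $t_1$ and $f_3$ after $t_2$. In between we use the linear weight

$$f_2(x)=-\tfrac12D^{-1}(z)b(z)\cdot(x-z).$$

Each switch changes $\ln\|u\|$ by $o(1)$. On the outer intervals, the $O(1)$ errors in the rate in Eq. (S2) integrate to $O(\delta)$.

For $f_2$, take $Q=R^2[H(x,\nabla f_2)-\frac12\nabla\cdot b]$, so that $m=O(R^2)$. The function $\lambda_2-Q/R^2$ is Lipschitz and equals $\alpha_0(z)$ at $z$. On $\Omega$ we obtain

$$\frac{\Lambda_R-Q}{R^2}\ge\frac{\lambda_*+c|x-z|^2}{R^2}+\alpha_0(z)-C|x-z|-CR^2\ge\frac{\lambda_*}{R^2}+\alpha_0(z)-C'R^2.$$

Hence, for $R^2\le t\le t_1$ and $t_2\le t'\le t_f$,

$$\ln\frac{\|u_3(t')\|}{\|u_1(t)\|}\le-\frac{\lambda_*(t'-t)}{R^2}-\alpha_0(z)t_f-\frac g{2R^2}\int_{[t,t_1]\cup[t_2,t']}\kappa^2\,dt''+o(1). \tag{S13}$$

*Step 4: matching to the layers.* Take $t=R^2$ and $t'=t_f$ in Eq. (S13). With Eqs. (S4) and (S8), the assumed bound on $S_R[\varphi]$ implies that the $\kappa^2$-integral is at most $CR^2$.

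For any fixed large $\tau$, there are thus $\sigma,\sigma'\in[1,\tau]$ such that $\kappa^2\le C/\tau$ at $t=\sigma R^2$ and at $t'=t_f-\sigma'R^2$. At the first of these times, Eq. (S9) gives

$$\|u_1(t)\|\le(1+C/\tau)\,e^{f_1(x_0)-\lambda_*\sigma}\,[\chi_{x_0}(0)+o(1)].$$

At the second, write $u_3=\beta\chi+u_\perp$, where $0\le\beta\le\|u_3\|$. We propagate the first part with Eq. (S10), and the second with Eqs. (S2) and (S4). By linearity,

$$P_R^\varphi\le\|u_3(t')\|\,e^{-f_3(x_f)-\lambda_*\sigma'}\,[K_z+C\tau^{-1/2}+o(1)],$$

with $C$ independent of $\tau$.

Combine these two bounds with Eq. (S13). By Eq. (S8), $f_3(x_f)-f_1(x_0)=d_*/R+\Theta_z+o(1)$. Letting first $R\to0$ and then $\tau\to\infty$ gives

$$S_R[\varphi]\ge\frac{\lambda_*t_f}{R^2}+\frac{d_*}R+\Gamma_z+o(1). \tag{S14}$$

This completes the proof of Eq. (6). It also shows that an asymptotically optimal family selects a well minimizing $\Gamma_z$.

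### S7. Shape of near-optimal tubes

*Times $t\le R^2$.* Suppose that $|\varphi(t)-x_0|\ge\varepsilon$ at such a time. Reaching the tube then has probability at most $Ce^{-c\varepsilon^2/R^2}$. By Eq. (S2) with $f=0$, subsequent survival from any point has probability at most $Ce^{-\lambda_*t_f/R^2}$. This contradicts near-optimality, so $\varphi\to x_0$ uniformly on $[0,R^2]$.

*The route.* Equation (S12) holds with $t_*=t_1$ and with $t_*=t_2$. By compactness and uniqueness of the shortest curves, $\varphi$ approaches the trace of $\xi_0$ on $[0,t_1]$, and that of $\xi_f$ on $[t_2,t_f]$. Adding Eq. (S7) over the times $0,t_1,t,t_2,t_f$ shows that $\varphi\to z$ uniformly on $[t_1,t_2]$. Likewise, the times $0,t,t',t_1,t_f$ give

$$d(\varphi(t'),z)\le d(\varphi(t),z)+o(1)\qquad(R^2\le t<t'\le t_1). \tag{S15}$$

*The timing.* Let $t=R\sigma\ge R^2$ with $\sigma$ bounded, and put

$$\Delta=d(x_0,z)-d(\varphi(t),z),\qquad I=\int_0^\sigma U(\varphi(R\sigma'))\,d\sigma'.$$

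For $\theta\in[0,2]$, the weight $f=-\theta\,d(\cdot,z)/R$ admits $Q=\theta^2U+CR$. Equation (S5) gives

$$R\Sigma(t)\ge\theta\Delta+(1-\theta^2)I-o(1).$$

Equation (S7) on $[t,t_1]$ and $[t_1,t_f]$ gives $R\Sigma(t)\le\Delta+o(1)$. Letting $\theta\to1$ from both sides shows that $\Delta-2I\to0$, uniformly for bounded $\sigma$.

The functions $I(\sigma)$ are uniformly Lipschitz. Hence every subsequential limit of $\varphi(R\sigma)$ moves along the trace of $\xi_0$, starts at $x_0$, and obeys Eq. (S6). By separation of variables, the only such motion is $\xi_0(\sigma)$. Equation (S15) extends the convergence to all of $[0,t_1]$.

The last leg is treated in the same way, with $f=\theta\,d(\cdot,z)/R$ on $[t_f-R\sigma,t_f]$. This proves Eq. (7).

*Proof of Eq. (9).* We may assume that the family is near-optimal, since otherwise the ratio tends to zero along a subsequence. By Eq. (7), $\varphi(t_f-R\sigma)\to\xi_f(\sigma)$. The second $\sigma$-derivatives are bounded, so $R\dot\varphi(t_f)\to2Dp_f$.

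In the final layer, $h$ then converges uniformly to $2Dp_f(s-\sigma)$. Equations (S10) and (S14) therefore hold with $K_z^0$ in place of $K_z$, which gives Eq. (9).

For a minimizer of $\int\mathcal L\,dt$, comparison with a straight line gives $\int|\dot\varphi|^2dt\le C/R^2$. Conservation of $\frac14|\dot\varphi|_D^2-\lambda/R^2-\alpha_0$ then gives $|\dot\varphi|\le C/R$. The Euler–Lagrange equation gives $|\ddot\varphi|\le C/R^2$.

### S8. Finite radius under detailed balance

Take $f=V/2$, which is Lipschitz because $b$ is bounded. The right side of Eq. (S3) becomes

$$-\int\Big[\nabla w\cdot D\nabla w+\big(\tfrac14|b|_D^2+\tfrac12\nabla\cdot b\big)w^2\Big]dx.$$

This is minus the quadratic form of the symmetrized Fokker–Planck operator, so it is at most $-\mu_R(\varphi(t))\int w^2dx$. Starting from the Gaussian bound at $t=1$, we obtain

$$S_R[\varphi]\ge\int_0^{t_f}\mu_R(\varphi)\,dt-C_R.$$

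Conversely, let the center move smoothly to a minimizer of $\mu_R$ in unit time, rest there, and move to $x_f$ in the last unit of time. By Hopf's lemma, the density on arrival dominates a positive multiple of the slowest mode of the static ball. That mode decays at rate $\mu_R^*$, and it survives the last move with a fixed positive probability. Hence $S_R^*\le\mu_R^*t_f+C_R$. The two bounds give Eq. (11).

---

## References

[1] D. Dürr and A. Bach, Commun. Math. Phys. **60**, 153 (1978).

[2] T. Fujita and S. Kotani, J. Math. Kyoto Univ. **22**, 115 (1982).

[3] J. Kappler and R. Adhikari, Phys. Rev. Research **2**, 023407 (2020).

[4] J. Gladrow, U. F. Keyser, R. Adhikari, and J. Kappler, Phys. Rev. X **11**, 031022 (2021).

[5] A. L. Thorneywork, J. Gladrow, U. F. Keyser, M. E. Cates, R. Adhikari, and J. Kappler, "Resolution dependence of most probable pathways with state-dependent diffusivity," arXiv:2402.01559.

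[6] J. Kappler, M. E. Cates, and R. Adhikari, "Sojourn probabilities in tubes and pathwise irreversibility for Itô processes," arXiv:2009.04250 (first version by J. Kappler and R. Adhikari).

[7] K. A. Coulibaly-Pasquier, "Onsager-Machlup functional for uniformly elliptic time-inhomogeneous diffusion," arXiv:1104.2678.

[8] Q. Huang, A. Zhang, and J. Zimmer, "Tube geometry and Onsager–Machlup functionals for degenerate diffusions with multiplicative noise," arXiv:2612.38833.

[9] W. Wu, Y. Chao, and J. Duan, "Onsager–Machlup theory and transition pathways for degenerate stochastic systems with multiplicative noise," arXiv:2611.11270.

[10] V. Bally, L. Caramellino, and P. Pigato, Ann. Inst. Henri Poincaré Probab. Stat. **55**, 2320 (2019).

[11] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[12] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

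[13] B. Simon, Ann. of Math. **120**, 89 (1984).

[14] T. Bar and B. Meerson, "Geometrical optics of large deviations of Brownian motion in inhomogeneous media," arXiv:2305.05942.

[15] D. G. Aronson, Ann. Scuola Norm. Sup. Pisa **22**, 607 (1968).

[16] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955); for path spaces, see V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
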